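\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ea}{\mathcal{E}}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\Bb}{\overline{b}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title{A short proof of the law of large numbers\\ for power variations of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
A theorem of Jacod describes the limit in probability of the sums of a function $f$ of the increments of a L\'evy process, as the sampling step goes to $0$. We prove the whole theorem, in both its convergent and its divergent regimes, without stochastic calculus. Near the origin we compare $f$ with $(1-e^{-\la|x|^r})/\la$. When $\la$ is large this function is uniformly small, so the corresponding sums are close to their expectations, and these can be read from the characteristics of the process.
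\par}

\section{Introduction}

Realized power variations are a standard tool for recovering the volatility and the jumps of a process from high frequency observations. For processes with independent increments their study is old: see Bochner \cite{B}, Blumenthal and Getoor \cite{BG}, and later \cite{M}, \cite{HT}, \cite{HM}; for semimartingales see \cite{L}. Our subject is the law of large numbers of Jacod \cite[Theorem 2.1]{J1}, on which the other limit theorems of that paper are built.

Let $X$ be a real L\'evy process, let $\De_n\to0$ be a sequence of positive numbers, and put
\begin{equation}\label{V}
V^n(f)_t=\sum_{i=1}^{[t/\De_n]}f\big(X_{i\De_n}-X_{(i-1)\De_n}\big).
\end{equation}
Suppose that $f$ behaves like $|x|^r$ at the origin. According to the value of $r$, the theorem says that either $V^n(f)$ converges to the sum of $f$ over the jumps of $X$, possibly plus a linear term, or it explodes at a deterministic rate.

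Functions vanishing near $0$ are easily treated path by path, so the problem reduces to one reference function for each $r$. The work lies in this last case. In \cite{J1}, and in the semimartingale version \cite{J2}, it is done with It\^o's formula and an extension of it to non--smooth functions, taken from \cite{JJM}. One may instead use the convergence of the approximate quadratic variation when $r=2$, and estimate the compensated small jumps by the Burkholder--Davis--Gundy inequality when $1<r<2$; see \cite[Chapter 3]{JP} for the textbook treatment. The divergent regime requires in \cite{J1} a further series of moment estimates (Lemmas 4.1 and 5.1--5.4 there).

Our observation is that no convergence to a random limit has to be proved for the reference function. We choose it to be
\begin{equation}\label{g}
g_\la(x)=\frac{1-e^{-\la|x|^r}}{\la},\qquad \la\geq1.
\end{equation}
This is equivalent to $|x|^r$ at $0$ and is bounded by $1/\la$. Hence the variance of $V^n(g_\la)_t$ is at most $1/\la$ times its mean, and {\em only the mean has to be found}. Now $g_\la$ is subadditive when $r\leq1$, and it is a mixture of the functions $1-\cos ux$ for all $r\leq2$. These two properties give the mean in a few lines, in both regimes. We need no stochastic integral, no quadratic variation and no moment inequality for the small jumps. On the other hand we do use the independence of the increments, so the method does not reach the general semimartingales of \cite{J2} and \cite{JP}.

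Several ingredients are borrowed. The treatment of functions vanishing near $0$ and the comparison with a reference function are Steps 2 and 3 of the proof in \cite{J1}. Bounding a variance by a mean is the last step of that paper's argument for the divergent regime; the choice (\ref{g}) makes it settle the convergent regime as well. Averaging the characteristic exponent against a stable law is a device going back to \cite{B}, see also \cite{BG}, and the use of subadditivity for $r\leq1$ is classical. In a related spirit, trigonometric test functions of large frequency serve in \cite{JR} to isolate the Gaussian part. Small time expectations of much more general functions are studied in \cite{FL} and \cite{KS}, but we do not use those results.

Section 2 contains the notation and the theorem. Three lemmas are proved in Section 3, and Section 4 deduces the theorem from them.

\section{The processes $V^n(f)$}

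\subsection{Setting and notation.}

We keep the notation of \cite{J1}. The process $X$ is c\`adl\`ag, starts at $0$ and has characteristics $(b,c,F)$, so that $\E(e^{iuX_t})=e^{-t\psi(u)}$ with
\begin{equation}\label{LK}
\psi(u)=-iub+\frac{cu^2}2+\int\big(1-e^{iux}+iux1_{\{|x|\leq1\}}\big)F(dx).
\end{equation}
Whenever they are defined, we write
\[
F(f)=\int f\,dF,\qquad H_t(f)=\E(f(X_t)),\qquad
f\star\mu_t=\sum_{s\leq t:\,\De X_s\neq0}f(\De X_s),
\]
and we use the abbreviations
\[
m_n(f)=H_{\De_n}(f)/\De_n,\qquad t_n=\De_n[t/\De_n].
\]
Let $\phi_r(x)=1\wedge|x|^r$ and $I=\{r>0:F(\phi_r)<\infty\}$, a half--line containing $2$. When $1\in I$ we put $\Bb=b-\int_{\{|x|\leq1\}}xF(dx)$.

All test functions are Borel and locally bounded, and vanish at $0$. For $r>0$, such a function $f$ is in $\ea_r$, $\ea'_r$ or $\ea''_r$ if, as $x\to0$, we have respectively
\[
f(x)\sim|x|^r,\qquad f(x)={\rm O}(|x|^r),\qquad f(x)={\rm o}(|x|^r).
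\]
(The polynomial growth required for $\ea_r$ in \cite{J1} will not be needed.) The class of $F$--a.e.\ continuous functions is $C^{0,F}$. Convergence u.c.p.\ means convergence in probability, uniformly on each bounded time interval.

Besides (\ref{LK}), we use two basic properties of L\'evy processes \cite[Section 19]{S}:
\begin{align}
&\E(g\star\mu_t)=tF(g)\quad\mbox{for every Borel function }g\geq0,\label{comp}\\
&X_t=\Bb t+\sum_{s\leq t}\De X_s\quad\mbox{if $c=0$ and $1\in I$,}\label{FV}
\end{align}
where the series is a.s.\ absolutely convergent.

\subsection{Result: the law of large numbers.}

\begin{theo}[Jacod \cite{J1}]\label{T}
(i) Let $f\in C^{0,F}$. Then $V^n(f)\to V(f)$ in probability for the Skorokhod topology, under each of the hypotheses below.

\smallskip
\noindent(a) $V(f)=f\star\mu$, and one of the following holds:

\smallskip
\begin{tabular}{ll}
{\rm[a-1]}& $f\in\ea''_2$;\\
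{\rm[a-2]}& $f\in\ea'_r$ with $r\in I\cap(1,2)$, and $c=0$;\\
{\rm[a-3]}& $f\in\ea''_1$, $1\in I$ and $c=0$;\\
{\rm[a-4]}& $f\in\ea'_r$ with $r\in I\cap(0,1]$, and $c=\Bb=0$.
\end{tabular}

\smallskip
\noindent(b) $V(f)_t=f\star\mu_t+ct$, and $f\in\ea_2$.

\smallskip
\noindent(c) $V(f)_t=f\star\mu_t+|\Bb|t$, and $f\in\ea_1$, $1\in I$, $c=0$.

\smallskip
(ii) This covers every $f\in\ea_r\cap C^{0,F}$, provided that
\begin{equation}\label{reg}
r\in I,\qquad c=0~\mbox{ if }~r<2,\qquad \Bb=0~\mbox{ if }~r<1.
\end{equation}

(iii) If $r>0$ does not satisfy (\ref{reg}), then $m_n(\phi_r)\to\infty$, and for every $f\in\ea_r$ we have $V^n(f)_t/m_n(\phi_r)\to t$ u.c.p. Consequently $V^n(f)_t\to+\infty$ in probability for each $t>0$.
\end{theo}

\noindent{\it Remark 1:} The arXiv text of \cite{J1} has $(0,1)$ in place of $(1,2)$ in [a-2]. This is a misprint: the proof given there, and the restatement in \cite[Theorem 2.2]{J2}, concern $(1,2)$. For $r\in I\cap(0,1)$ and $c=0$ the assertion is [a-4] if $\Bb=0$, and it is false by (iii) if $\Bb\neq0$. \qed

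We call $r\in(0,2]$ {\em regular} if it satisfies (\ref{reg}), and we then set
\[
\ka_r=c~\mbox{ if }r=2,\qquad \ka_r=|\Bb|~\mbox{ if }r=1,\qquad \ka_r=0~\mbox{ otherwise.}
\]

\section{Three technical tools}

From now on we fix an arbitrary horizon $T>0$.

\subsection{Functions vanishing near $0$.}

\begin{lem}\label{L1}
Let $h$ be a test function vanishing near $0$. Then almost surely the sequence $V^n(|h|)_T$ is bounded and, if $h\in C^{0,F}$,
\[
\sup_{t\leq T}|V^n(h)_t-h\star\mu_{t_n}|\to0.
\]
\end{lem}

\noindent{\bf Proof.} Say $h=0$ on $[-2\ep,2\ep]$. Fix a path, and let $s_1,\ldots,s_k$ be the times in $(0,T]$ at which $|\De X|>\ep$. For large $n$ they lie in distinct cells $((i-1)\De_n,i\De_n]$, and the increment $\xi^n_j$ of $X$ over the cell containing $s_j$ tends to $\De X_{s_j}$.

For large $n$ the increments over all other cells in $(0,T]$ belong to $[-2\ep,2\ep]$. Indeed, otherwise a subsequence of offending cells would shrink to a point $s$. But their increments can only accumulate at $0$ or, if the cells contain $s$, at $\De X_s$, and in the latter case $|\De X_s|\leq\ep$.

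Thus eventually $V^n(|h|)_T\leq\sum_j|h(\xi^n_j)|$, which is bounded, and the supremum is at most $\sum_j|h(\xi^n_j)-h(\De X_{s_j})|$. If $h\in C^{0,F}$, then by (\ref{comp}) almost surely no jump size of $X$ is a discontinuity point of $h$, so this sum tends to $0$. \qed

\subsection{Reduction to an expectation.}

\begin{lem}\label{L2}
Let $f$ and $g$ be test functions, with $g$ continuous and $0\leq g\leq\eta$. Suppose that $|f-ag|\leq\theta g$ near $0$, where $a\in\{0,1\}$ and $\theta>0$. Then there is a test function $h$, vanishing near $0$ and belonging to $C^{0,F}$ if $f$ does, such that $|f-h|\leq(1+\theta)g$ and, for all $n$,
\begin{equation}\label{key}
\E\Big(\sup_{t\leq T}\big|V^n(f-h)_t-a\,m_n(g)\,t_n\big|\Big)
\leq\theta\,Tm_n(g)+2\sqrt{\eta\,Tm_n(g)}.
\end{equation}
\end{lem}

\noindent{\bf Proof.} Say $|f-ag|\leq\theta g$ on $[-\delta,\delta]$. Take $h=(f-ag)\chi$, where $\chi:\R\to[0,1]$ is continuous, vanishes near $0$ and equals $1$ outside $[-\delta,\delta]$. Then $|f-h-ag|\leq\theta g$ everywhere. So on $[0,T]$ the processes $V^n(f-h)$ and $aV^n(g)$ differ by at most $\theta V^n(g)_T$, whose mean is at most $\theta Tm_n(g)$.

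Next, $V^n(g)_t-m_n(g)t_n$ is a sum of $[t/\De_n]$ independent centered variables, each with variance at most $H_{\De_n}(g^2)\leq\eta\De_nm_n(g)$. Doob's $L^2$ inequality for this random walk gives the last term of (\ref{key}). \qed

\subsection{The behavior of $m_n(g_\la)$.}

For $0<r\leq2$ and $\la\geq1$, the function (\ref{g}) satisfies $\phi_r/(2\la)\leq g_\la\leq\phi_r\wedge(1/\la)$. Therefore
\begin{equation}\label{Fg}
F(g_\la)=\infty~\mbox{ if }r\notin I,\qquad\quad
F(g_\la)<\infty~\mbox{ and }\lim_{\la\to\infty}F(g_\la)=0~\mbox{ if }r\in I.
\end{equation}
Recall also that $e^{-\la|x|^r}=\E(\cos xS)$ for a symmetric stable variable $S$, which we take independent of $X$. If $r=2$, then $S$ is Gaussian with variance $2\la$. If $r<2$, then for some constant $C$
\begin{equation}\label{S}
\E(S^2)=\infty,\qquad\PP(|S|>v)\leq Cv^{-r}\quad(v>0).
\end{equation}
(The characteristic function is not twice differentiable at $0$, and the usual truncation inequality gives $\PP(|S|>2/y)\leq y^{-1}\int_{-y}^y(1-e^{-\la|x|^r})dx\leq2\la y^r$.)

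\begin{lem}\label{L3}
Let $0<r\leq2$ and $\la\geq1$. If $r$ is regular, then
\[
\limsup_n|m_n(g_\la)-\ka_r|\leq F(g_\la).
\]
If $r$ is not regular, then $m_n(g_\la)\to\infty$.
\end{lem}

\noindent{\bf Proof.} Write $g=g_\la$.

1) Suppose that $r\leq1$, $r\in I$ and $c=0$. Being a concave increasing function of $|x|$ which vanishes at $0$, the function $g$ is subadditive. It is also continuous, so (\ref{FV}) gives $|g(X_t)-g(\Bb t)|\leq g\star\mu_t$, and by (\ref{comp})
\[
\big|m_n(g)-g(\Bb\De_n)/\De_n\big|\leq F(g)<\infty.
\]
The ratio $g(\Bb\De_n)/\De_n$ tends to $\ka_r$ if $r=1$ or $\Bb=0$, and to $\infty$ otherwise. This is the claim.

\smallskip
2) In all remaining cases we use the identity
\begin{equation}\label{Boch}
\la\,m_n(g)=\frac{\E(1-\cos SX_{\De_n})}{\De_n}
=\E\left(\frac{1-\re e^{-\De_n\psi(S)}}{\De_n}\right).
\end{equation}
Since $|1-e^{-z}|\leq|z|$ when $\re z\geq0$, the last integrand lies between $0$ and $|\psi(S)|$. It converges to $\re\psi(S)$, and by (\ref{LK}) and Tonelli's theorem
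\begin{equation}\label{mean}
\E(\re\psi(S))=\E(cS^2/2)+\la F(g).
\end{equation}
If $r$ is not regular, then, case 1) being excluded, either $r\notin I$, or $c>0$ and $r<2$. So (\ref{mean}) is infinite by (\ref{Fg}) or (\ref{S}), and Fatou's lemma gives $m_n(g)\to\infty$.

If $r$ is regular, then $1<r\leq2$ and (\ref{mean}) equals $\la(\ka_r+F(g))$. Dominated convergence gives $m_n(g)\to\ka_r+F(g)$, once we know that $\E|\psi(S)|<\infty$. For $r=2$ this holds because $\psi$ grows at most quadratically. For $1<r<2$ we have $c=0$, hence
\[
|\psi(S)|\leq|bS|+2F(\{|x|>1\})+2\int_{\{|x|\leq1\}}\big(|xS|\wedge|xS|^2\big)F(dx).
\]
By (\ref{S}) we have $\E|S|<\infty$ and
\[
\E\big(|xS|\wedge|xS|^2\big)\leq2\int_0^\infty(v\wedge1)\,\PP(|xS|>v)\,dv
\leq2C|x|^r\int_0^\infty\frac{v\wedge1}{v^r}\,dv.
\]
The last integral is finite and $r\in I$, so $\E|\psi(S)|<\infty$. \qed

\section{Theorem \ref{T} and a consequence}

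\subsection{Proof of Theorem \ref{T}--(i,ii).}

\noindent{\it Step 1.} We put the six cases of (i) in a common form. Take $r=2$ in [a-1] and (b), $r=1$ in [a-3] and (c), and the given $r$ in [a-2] and [a-4]. Take $a=0$ in (a), and $a=1$ in (b) and (c). Then $r$ is regular and $V(f)_t=f\star\mu_t+a\ka_rt$. Moreover
\begin{equation}\label{Lk}
L:=\limsup_{x\to0}\Big|\frac{f(x)}{|x|^r}-a\Big|<\infty\qquad\mbox{and}\qquad L\ka_r=0,
\end{equation}
because $\ka_r=0$ in [a-2] and [a-4], and $L=0$ in the other cases.

\medskip
\noindent{\it Step 2.} Fix $\theta>L$ and $\la\geq1$. Since $g_\la(x)\sim|x|^r$ at $0$, Lemma \ref{L2} applies with $g=g_\la$ and $\eta=1/\la$; let $h$ be the function it provides. Put $\ep_\la=F(g_\la)$. By (\ref{comp}),
\begin{equation}\label{small}
\E(|f-h|\star\mu_T)\leq(1+\theta)T\ep_\la.
\end{equation}
In particular $|f|\star\mu_T<\infty$ a.s., so $V(f)$ is well defined and c\`adl\`ag. Now write
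\[
V^n(f)_t-V(f)_{t_n}=\big(V^n(h)_t-h\star\mu_{t_n}\big)+R^n_t,
\]
where
\[
R^n_t=\big(V^n(f-h)_t-a\,m_n(g_\la)t_n\big)+a\big(m_n(g_\la)-\ka_r\big)t_n-(f-h)\star\mu_{t_n}.
\]
From (\ref{key}), Lemma \ref{L3} and (\ref{small}) we get
\[
\limsup_n\E\Big(\sup_{t\leq T}|R^n_t|\Big)\leq
\rho:=\theta T(\ka_r+\ep_\la)+2\sqrt{T(\ka_r+\ep_\la)/\la}+(2+\theta)T\ep_\la.
\]
Hence, by Lemma \ref{L1} and Markov's inequality, for every $\delta>0$
\[
\limsup_n\PP\Big(\sup_{t\leq T}|V^n(f)_t-V(f)_{t_n}|>2\delta\Big)\leq\rho/\delta.
\]
The left side depends on neither $\la$ nor $\theta$. Let $\la\to\infty$ and then $\theta\downarrow L$. By (\ref{Fg}) and (\ref{Lk}), $\rho$ tends to $TL\ka_r=0$. Therefore
\begin{equation}\label{ucp}
V^n(f)_t-V(f)_{t_n}\to0\quad\mbox{u.c.p.}
\end{equation}

\medskip
\noindent{\it Step 3.} For any c\`adl\`ag function $y$ on $[0,\infty)$, the functions $t\mapsto y(t_n)$ converge to $y$ for the Skorokhod topology, and a Skorokhod limit is unchanged by adding a sequence which goes to $0$ locally uniformly \cite[Chapter VI]{JS}. So (\ref{ucp}) implies (i).

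Finally, (ii) follows from [a-1] if $r>2$, from (b) if $r=2$, from [a-2] if $1<r<2$, from (c) if $r=1$, and from [a-4] if $r<1$. \qed

\subsection{Proof of Theorem \ref{T}--(iii).}

Here $r<2$ and $r$ is not regular, so $M_n:=m_n(\phi_r)\geq m_n(g_1)\to\infty$ by Lemma \ref{L3}. Let $f\in\ea_r$. For any $\theta>0$, Lemma \ref{L2} applies with $g=\phi_r$ and $a=\eta=1$. With the corresponding $h$,
\[
\sup_{t\leq T}\Big|\frac{V^n(f)_t}{M_n}-t\Big|\leq
\De_n+\frac{V^n(|h|)_T}{M_n}+\sup_{t\leq T}\Big|\frac{V^n(f-h)_t}{M_n}-t_n\Big|.
\]
The second term on the right tends to $0$ a.s.\ by the first assertion of Lemma \ref{L1}, which requires no continuity. By (\ref{key}) the third has mean at most $\theta T+2\sqrt{T/M_n}$. Since $\theta$ is arbitrary, the left side tends to $0$ in probability. The last claim of (iii) follows because $M_n\to\infty$. \qed

\subsection{The rate when $c>0$.}

The theorem is now proved. We note that Lemma \ref{L3} also identifies the rate in (iii) when $c>0$ and $0<r<2$. By (\ref{LK}) we have $\psi(u)/u^2\to c/2$ as $|u|\to\infty$. So $\zeta_n=(1\wedge|X_{\De_n}|)/\sqrt{\De_n}$ converges in law to $\sqrt c\,|U|$, where $U$ is standard normal. Lemma \ref{L3}, with exponent $2$ and $\la=1$, shows that $\E(\zeta_n^2)=m_n(\phi_2)$ is bounded. The variables $\zeta_n^r$ are therefore uniformly integrable, and
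\[
\De_n^{1-r/2}m_n(\phi_r)=\E(\zeta_n^r)\to c^{r/2}\,\E|U|^r.
\]
Thus $\De_n^{1-r/2}V^n(f)_t\to t\,c^{r/2}\,\E|U|^r$ u.c.p.\ for all $f\in\ea_r$, which is the first assertion of \cite[Theorem 2.2]{J1}.

\end{document}
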